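# Join-the-shortest-queue is optimal in heavy traffic for SRPT and Gittins servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parallel queues with Poisson arrivals in which each job is assigned on arrival and never moved. Each server follows the Gittins policy, which is shortest remaining processing time (SRPT) when processing times are known. The dispatcher sees only queue lengths. It uses join-the-shortest-queue, power-of-$d$ choices, or any other rule uniformly biased toward short queues. If the processing time $v$ satisfies $\mathbb E[v^2(\log^+v)^3]<\infty$, we show that the stationary mean queue length is asymptotically the least that one server with the combined capacity can achieve. The excess is at most the square root of the optimum, up to logarithmic factors, and the same comparison holds along sample paths. For known processing times, the total queue length therefore has the same nonstandard diffusion limit as a single SRPT queue.

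## 1. Introduction

This paper concerns $k$ parallel servers, each with its own queue, fed by one Poisson stream. A dispatcher assigns each job to a server when it arrives, and the job stays there. Servers may preempt. The processing time, or size, of a job may be known, unknown, or known through a noisy label. The aim is to minimize the mean number of jobs, or equivalently the mean response time. The benchmark is the *pooled system*, in which one server has the combined speed of all $k$.

For one server, SRPT is optimal when sizes are known [15], and the Gittins policy is optimal in mean for general size information [7, 18]. For unbounded sizes, the SRPT queue length in heavy traffic is of smaller order than the workload [8]. Puha [14] identified that order for rapidly varying tails. Her method is to follow the work below a size threshold through its busy periods, and then convert work into a count of jobs. Banerjee, Budhiraja and Puha [1] treated regularly varying tails, where a continuum of thresholds matters.

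With a central queue, from which jobs can move freely between servers, SRPT and Gittins remain optimal in heavy traffic [9, 11, 17]. Less is known under immediate dispatch. Down and Wu [5] found an asymptotically optimal rule for discrete size distributions. The strongest result we know is due to Grosof, Scully and Harchol-Balter [10]. Their *guardrails* attain the pooled SRPT mean when sizes are bounded or the tail has upper Matuszewska index below $-2$. In both works the dispatcher must read the size of every job and balance each size class separately.

The classical rules are poorly understood in this setting. Join-the-shortest-queue (JSQ) and power-of-$d$ choices pool the workload of first-come-first-served queues [4, 6, 21]. To match pooled SRPT, however, work must be pooled below every threshold at once. It is noted in [10] that only the simplest rules, such as random routing and round robin, had been studied with SRPT servers. Random routing loses a factor $k$, and in simulations least-work-left can do worse still. Mitzenmacher and Dell'Amico [13] compare dispatching rules for size-based servers, mainly by simulation.

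Two questions arise. How well does JSQ perform with SRPT servers? When sizes are not known exactly, can any immediate dispatch rule attain the pooled optimum for general size distributions? We know of no published answer to either.

We answer both. Theorem 3.1 shows that JSQ and power-of-$d$ attain the pooled optimum in heavy traffic, whatever size information the servers have. Compared with [10], the dispatcher needs no size information, the servers need not know sizes, and the tail condition is weaker. Theorem 3.2 is a sample path version, and Corollary 3.3 carries the limit theorems of [1, 14] over to JSQ systems.

The proof, like Puha's, tracks truncated workloads, here at each server and each threshold. To convert work into counts we use the identity known as WINE [16, 17], whose SRPT form also appears in [1]. The new ingredient is a maximum principle, which shows that balancing total queue lengths balances the number of jobs above every threshold.

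The number of servers is fixed throughout, and our constants may grow exponentially with it. When $\mathbb E[v^2(\log^+v)^3]=\infty$, we obtain an additive bound but do not claim asymptotic optimality.

Section 2 defines the model and Section 3 states the results. Section 4 derives them from two estimates, which are verified in Section 5. The Appendix contains supporting lemmas.

### 1.1. Notation

We write $a\wedge b$ for the minimum, $a^+$ for the positive part, and $\Rightarrow$ for weak convergence in the Skorohod $J_1$ topology. The letter $C$ denotes a finite constant that may change from line to line. It depends only on the job distribution, the speeds, and the parameters $\alpha$ and $\delta$ below. It never depends on the load, on a time or horizon, or on a threshold. Dropping a server index means summing over servers.

## 2. The stochastic model and state descriptor

There are $k\ge2$ servers, with speeds $\mu_i>0$ that sum to one. Put $\mu_*=\min_i\mu_i$ and $\mu(I)=\sum_{i\in I}\mu_i$. The system starts empty. Jobs arrive in a Poisson process of rate $\lambda=1-\varepsilon$, and $E(s,u]$ counts the arrivals in $(s,u]$.

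Jobs carry i.i.d. triples $(z,v,\omega)$. The size $v>0$ satisfies $\mathbb Ev=1$ and $\mathbb Ev^\alpha<\infty$ for some $\alpha>1$. The label $z$ takes values in a Polish space. The mark $\omega$ is uniform on $(0,1)$, is independent of $(z,v)$, and only breaks ties. A server sees $z$ and $\omega$, and otherwise learns about $v$ only by serving the job. Thus $z=v$ models known sizes and constant $z$ models unknown sizes. The *age* of a job is the service it has received.

**Dispatching.** Let $Q_i(t)$ be the number of jobs at server $i$, and let $q_i=Q_i/\mu_i$. An arrival at time $t$ goes to server $i$ with a probability $P_i(t)$ that is a function of the queue lengths at $t-$ alone. We assume that for some $\delta\in(0,\mu_*]$ and every nonempty proper set $I$ of servers,

$$\sum_{i\in I}P_i\ge\mu(I)+\delta\quad\text{whenever}\quad\max_{i\in I}q_i<\min_{j\notin I}q_j.\tag{2.1}$$

This resembles the tilting condition of [21]. JSQ, which selects a server with least $q_i$, satisfies it with $\delta=\mu_*$. Power-of-$d$, which selects the least $q_i$ among $d\ge2$ independent samples from $(\mu_i)$, satisfies it with $\delta=\mu_*/2$.

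**Scheduling.** Let $\bar F_z(b)=\mathbb P(v>b\mid z)$, and let $v_z\le\infty$ be the right endpoint of this law. For $x>0$ put

$$f_x(b)=\mathbb E[v\wedge b\mid z]+x\bar F_z(b),\qquad 0\le b\le v_z.$$

A *level* is a pair $(x,\theta)\in(0,\infty)\times[0,1]$, and levels are ordered lexicographically. The second coordinate is a standard device for splitting atoms; see [20]. We denote a level simply by $x$. In arithmetic it stands for its first coordinate, and a number $x$ is identified with $(x,0)$.

For a job of age $a$, the *stopping age* $\beta_x(a)$ is the smallest minimizer of $f_x$ on $[a,v_z]$ if $\theta\le\omega$, and the largest minimizer if $\theta>\omega$. Directly from the definition,

$$\beta_x(a')=\beta_x(a)\qquad\text{for }a\le a'\le\beta_x(a).\tag{2.2}$$

The Appendix shows that $\beta_x(a)$ increases from $a$ to $v_z$ with the level, and jumps only at levels whose second coordinate is $\omega$.

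Whenever a job joins a server, that server begins a new *sweep*. Let $a_j$ be the current ages of its jobs. The server raises the level from zero, working at full speed so that job $j$ has age $v_j\wedge\beta_x^j(a_j)$. A jump of $\beta^j$ is filled by serving job $j$ alone. Almost surely no two jobs jump at the same level.

This is the Gittins policy with ties broken by marks, written in the spirit of Weber's prevailing charges [19]. Indeed, the smallest minimizer is the first age at which the Gittins rank

$$\gamma(a)=\inf_{b>a}\frac{\mathbb E[v\wedge b-a\mid z,\,v>a]}{\mathbb P(v\le b\mid z,\,v>a)}$$

is at least $x$. If $z=v$, then $\gamma(a)=v-a$ and the policy is SRPT.

**State descriptor.** The *$x$-work* of a job of age $a$ is $w_x(a)=v\wedge\beta_x(a)-a$. A job is *$x$-small* if $v\le\beta_x(0)$, and *$x$-large* otherwise. Put $m_x=\mathbb Ew_x(0)$, and let $p_x$ be the probability that a job is $x$-large. At server $i$:

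- $W_{i,x}(t)$ is the total $x$-work;
- $n_{i,x}(t)$ and $N_{i,x}(t)$ count the $x$-small and $x$-large jobs, so that $Q_i=n_{i,x}+N_{i,x}$;
- $V_{i,x}(s,u]$ is the $x$-work brought by arrivals in $(s,u]$, and $A_{i,x}(s,u]$ counts the $x$-large arrivals.

Server $i$ is *$x$-busy* on an interval if the infimum of $W_{i,x}$ over that interval is positive.

A sweep first performs exactly the $x$-work present at its start. After that, only a job whose jump is being filled can have $x$-work, and that job is served alone. Together with (2.2) and induction over sweeps, this gives the following properties.

- **(P1)** The $x$-work of a job decreases no faster than the job is served.
- **(P2)** At any time, each server has at most one job with positive $x$-work and age at least $\beta_x(0)$.
- **(P3)** If server $i$ is $x$-busy on $[s,u]$, then $W_{i,x}(u)=W_{i,x}(s)+V_{i,x}(s,u]-\mu_i(u-s)$, and at most one $x$-large job leaves it during $(s,u]$.
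- **(P4)** If server $i$ is not $x$-busy on $[s-1,s]$, then any job it holds at a time $u\ge s$ with age below $\beta_x(0)$ arrived after $s-1$. In particular, $n_{i,x}(s)\le E(s-1,s]$.

The next lemma is proved in the Appendix. Its third relation is WINE.

**Lemma 2.1.** *Conditionally on $z$, $\omega$ and $v>a$, the variables $w_x=w_x(a)$ satisfy*

$$\mathbb Ew_x\le x\,\mathbb P(v\le\beta_x(a)),\qquad \mathbb Ew_x^j\le jx\,\mathbb Ew_x^{j-1}\quad(j\ge2),\qquad\int_0^\infty\frac{\mathbb Ew_x}{x^2}\,dx=1.$$

*Moreover, $m_x+xp_x\le1$.*

**The pooled system.** An *admissible policy* $\pi$ divides one unit of service capacity among the jobs. It may use arrival times, labels, marks, past completions and independent randomization. This includes every nonanticipating way of running the $k$ servers, even with label-dependent dispatching and migration. Its processes carry a superscript $\pi$.

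Changing the sizes of the jobs present to other values above their ages does not change the observed history. Hence, given that history, these sizes are independent, each with the law of $v$ given its label and $v>a$.

Define

$$U_x(t)=\sup_{0\le s\le t}\{V_x(s,t]-(t-s)\},\qquad \bar U_x=\frac{\lambda\,\mathbb E[w_x(0)^2]}{2(1-\lambda m_x)},\qquad B=\int_0^\infty\frac{\bar U_x}{x^2}\,dx.$$

The process $U_x$ is an $M/G/1$ workload started empty, so $\mathbb EU_x(t)\uparrow\bar U_x$. Property (P1) holds under any policy, so $W_x^\pi\ge U_x$.

Since $(w_x(0)-a)^+\le w_x(a)1_{\{v>a\}}$, Lemma 2.1 gives

$$\int_0^\infty \frac{\mathbb E[w_x(0)^2]}{2x^2}\,dx\le\int_0^\infty\mathbb P(v>a)\,da=1.$$

Hence $B\le1/\varepsilon$.

## 3. Statement of the main results

**Theorem 3.1.** *There are $\varepsilon_0>0$ and $C<\infty$ such that the following hold for $0<\varepsilon\le\varepsilon_0$ and every dispatching rule satisfying (2.1).*

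*(i) Every admissible policy satisfies $\liminf_{t\to\infty}\mathbb EQ^\pi(t)\ge B$.*

*(ii) The $k$-server system is regenerative with finite mean cycle length. Its stationary mean queue length $\bar Q$ satisfies*

$$B\le\bar Q\le B+C\big(\sqrt B\,\log^2(1/\varepsilon)+\log^3(1/\varepsilon)\big).$$

*(iii) If $\mathbb E[v^2(\log^+v)^3]<\infty$, then $\bar Q/B\to1$ as $\varepsilon\downarrow0$. If $\alpha>2$, then*

$$\bar Q/B=1+O\big(\varepsilon^{(\alpha-2)/(2\alpha-2)}\log^2(1/\varepsilon)\big).$$

By Little's law the mean response time is $\bar Q/\lambda$, so it too is asymptotically optimal. The tail condition of [10] implies a finite moment of some order $\alpha>2$. Part (iii) therefore covers all distributions treated there, with a polynomial rate.

**Theorem 3.2.** *Let $\varepsilon\le\varepsilon_0$, and let $\pi$ be any admissible policy run on the same jobs. For every integer $\ell\ge1/\varepsilon$,*

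$$\mathbb P\Big(\sup_{t\le\ell}\big(Q(t)-Q^\pi(t)\big)>C\big(\sqrt B\log^2\ell+\log^3\ell\big)\Big)\le\frac C\ell.$$

For known sizes, this yields diffusion limits. Let $S(x)=1/\mathbb E[v1_{\{v>x\}}]$ and $c^r=S^{-1}(r)=\inf\{x:S(x)>r\}$. Fix $\kappa>0$, and let $Q^r$ be the total queue length when $\varepsilon=\kappa/r$.

**Corollary 3.3.** *Let $z=v$, with a continuous size distribution of unbounded support.*

*(a) Suppose that the tail is rapidly varying and that, for some $c>1$,*

$$\big(S^{-1}(cr)/S^{-1}(r)-1\big)\log S^{-1}(r)\to0.$$

*Then $c^rQ^r(r^2\cdot)/r\Rightarrow W^*$, a reflected Brownian motion started at zero with drift $-\kappa$ and variance $\mathbb Ev^2$.*

*(b) Suppose that the tail is regularly varying with index below $-2$. Then $c^rQ^r(r^2\cdot)/r$ has the same limit as for the single SRPT queue in [1].*

*Proof.* Under these hypotheses, [14, Theorem 3.1] and [1] give the stated convergence for the pooled SRPT queue started empty. That queue is never longer than $Q^r$ [15]. By Theorem 3.2 with $\ell=\lceil r^3\rceil$, it suffices to show that $\sqrt B\log^2r+\log^3r=o(r/c^r)$.

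In case (a), this holds because $B\le r/\kappa$ and $c^r$ is slowly varying. In case (b), we have $1-\lambda m_x=\varepsilon+\lambda/S(x)$. Karamata's theorem [2] then gives

$$B\le C+C\int_1^{c^r}S(x)x^{-2}dx+\frac{Cr}{\kappa c^r}=O(r/c^r),$$

and $r/c^r$ is regularly varying with positive index. ∎

## 4. Proof of Theorems 3.1 and 3.2

We first list the estimates established in Section 5, and then deduce the theorems from them.

We take $\varepsilon_0\le\delta/4$ sufficiently small, so that every integer $\ell\ge1/\varepsilon$ is as large as needed. Put $y=\mu_*/4$ and

$$L=\log\ell,\qquad\Phi_\ell=\sqrt B\,L^2+L^3,\qquad H_\ell(u)=\int_y^{2\ell^3}\frac{U_x(u)}{x^2}\,dx.$$

An integer $\sigma\ge0$ is a *slack time* if $\sigma=0$ or some server is empty at some time in $[\sigma-1,\sigma]$.

For each integer $t\ge0$, Section 5.1 defines an event $\Omega(t,\ell)$ of probability at least $1-C/\ell$. On this event, for every slack time $\sigma\in[t-\ell,t]$ and every integer $u\in[\sigma,t]$,

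$$Q(\sigma)\le CL,\tag{4.1}$$

$$\sup_{(u-1)^+\le\tau\le u}Q(\tau)\le H_\ell(u)+C\Phi_\ell,\qquad H_\ell(u)\le CL(B+L).\tag{4.2}$$

By its definition, the event also requires that for integers $(t-\ell^2)^+\le s\le u\le t$, with $h=u-s$,

$$E(s,u]\le C(h+L),\qquad\sum_{j\text{ arriving in }(s,u]}v_j1_{\{v_j\le\sqrt\ell\}}\le\lambda h+C\big(\ell^{1/4}\sqrt{hL}+\ell^{1/2}L\big).\tag{4.3}$$

The reason for (4.2) is as follows. An $x$-busy server keeps essentially all of its $x$-large jobs. To stay $x$-busy, it must receive about its share of arrivals. Since the dispatcher cannot see sizes, it then receives its share of $x$-large jobs too, so its shortage of them cannot grow much. When it runs out of $x$-work, any shortage shows in its queue length, and the dispatcher corrects it.

The $x$-large jobs therefore stay balanced. It follows that a server runs out of $x$-work only when the others have little of it. This is pooling at level $x$, and integration over $x$ turns it into a bound on $Q$.

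*Proof of Theorem 3.1.* (i) By Lemma 2.1 and monotone convergence,

$$\mathbb EQ^\pi(t)=\int_0^\infty\frac{\mathbb EW_x^\pi(t)}{x^2}\,dx\ge\int_0^\infty\frac{\mathbb EU_x(t)}{x^2}\,dx\ \uparrow\ B.$$

(ii) Let $\sigma(t)$ be the last slack time not exceeding the integer $t$. We first show that $t-\sigma(t)$ is rarely large. Let $\ell_0$ be the least power of two above $\varepsilon^{-K}$, where $K=\max\{8,4/(\alpha-1)\}$. For powers of two $\ell\ge\ell_0$, put

$$\Omega'(t,\ell)=\Omega(t,\ell)\cap\{\ell/2<t-\sigma(t)\le\ell\}.$$

On this event all servers work throughout $[\sigma(t),t]$. By (4.1) and (4.3), jobs of size at most $\sqrt\ell$ receive at most $\lambda(t-\sigma(t))+C\ell^{3/4}L$ of that service. Since $\varepsilon\ge\ell^{-1/8}$, larger jobs receive at least $\varepsilon\ell/4$ during $(t-\ell,t]$.

Summing over $t$ counts each unit of service at most $\ell$ times. Hence, for every integer $T\ge1$,

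$$\frac1T\sum_{t=1}^T\mathbb P(\Omega'(t,\ell))\le\frac4\varepsilon\,\mathbb E\big[v1_{\{v>\sqrt\ell\}}\big]\le C\ell^{-(\alpha-1)/4}.$$

Let $\ell(t)$ be the least power of two $\ell\ge\ell_0$ for which $\Omega(t,\ell)$ holds and $t-\sigma(t)\le\ell$. It is finite almost surely. If $\ell(t)>\ell$, then for some power of two $\ell'\ge\ell$, either $\Omega(t,\ell')$ fails or $\Omega'(t,\ell')$ holds. Therefore

$$\frac1T\sum_{t=1}^T\mathbb P(\ell(t)>\ell)\le C\ell^{-\min\{1,(\alpha-1)/4\}}.$$

Summing over powers of two gives $T^{-1}\sum_{t\le T}\mathbb E\log^j\ell(t)\le C\log^j(1/\varepsilon)$ for $j=2,3$.

Now apply (4.2) with $u=t$ and $\ell=\ell(t)$. For every $\ell$, $H_\ell(t)$ is at most $\int_0^\infty U_x(t)x^{-2}dx$, whose mean is at most $B$. We obtain

$$\frac1T\int_0^T\mathbb EQ(\tau)\,d\tau\le B+C\big(\sqrt B\log^2(1/\varepsilon)+\log^3(1/\varepsilon)\big).\tag{4.4}$$

By Lemma A.3, the mean regeneration cycle is finite. The left side of (4.4) thus converges to $\bar Q$, which gives the upper bound. The lower bound follows from (i).

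(iii) Lemma 2.1 gives

$$1-m_x\le\mathbb E[v1_{\{x\text{-large}\}}]\le\tfrac x2p_x+\mathbb E[v1_{\{v>x/2\}}]\le\tfrac12(1-m_x)+\mathbb E[v1_{\{v>x/2\}}].$$

Hence $1-m_x\le2\,\mathbb E[v1_{\{v>x/2\}}]$. For all $x$ beyond a constant, $m_x\ge1/2$, and so

$$\bar U_x\ge\frac1{16\,\big(\varepsilon+2\,\mathbb E[v1_{\{v>x/2\}}]\big)}.$$

If $\mathbb E[v^2(\log^+v)^3]<\infty$, the expectation in the denominator is $o(1/(x\log^3x))$. Integrating over $x\le\varepsilon^{-1/2}$ shows that $B/\log^4(1/\varepsilon)\to\infty$.

If $\alpha>2$, integrating over $x\ge\varepsilon^{-1/(\alpha-1)}$ gives $B\ge C^{-1}\varepsilon^{-(\alpha-2)/(\alpha-1)}$. Both claims now follow from (ii). ∎

*Proof of Theorem 3.2.* Apply Lemma A.1 to the jobs present under $\pi$, with $\xi=2L$. Outside an event of probability $C/\ell$, for all integers $u\le\ell$,

$$H_\ell(u)\le\int_y^\infty\frac{W_x^\pi(u)}{x^2}\,dx\le Q^\pi(u)+C\big(\sqrt{Q^\pi(u)L}+L\big).$$

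Work also on $\Omega(\ell,\ell)$, with $\sigma=0$. Either $Q^\pi(u)\ge H_\ell(u)$, or the square root above is at most $\sqrt{H_\ell(u)L}\le C\Phi_\ell$. In both cases $Q^\pi(u)\ge H_\ell(u)-C\Phi_\ell$.

For $\tau\in[u-1,u]$, (4.3) gives $Q^\pi(\tau)\ge Q^\pi(u)-CL$. Comparing with (4.2) completes the proof. ∎

## 5. Verification of (4.1) and (4.2)

### 5.1. The regularity event

The value of $m$ at level $(x,\theta)$ interpolates linearly in $\theta$ between its left and right limits at $x$. Also $m_x\le x$, and $m_x\to1$ as $x\to\infty$. We may therefore fix a level $x_0$ with $m_{x_0}=1-\delta/4$, and necessarily $x_0>y$.

Let $\mathcal X$ consist of $x_0$ and the numbers $y(1+1/\ell)^j\le4\ell^3$, $j\ge0$. Let $\mathcal T$ be the set of integers in $[(t-\ell^2)^+,t]$. Put

$$\Lambda_i(s,u]=\lambda\int_s^uP_i(\tau)\,d\tau,\qquad Y_i(u)=\int_y^\infty\frac{W_{i,x}(u)}{x^2}\,dx.$$

The event $\Omega(t,\ell)$ requires (4.3) and the following, for all servers $i$, all $x\in\mathcal X$, and all $s\le u$ in $\mathcal T$, with $h=u-s$.

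- **(R1)** The jobs arriving in $[t-\ell^2,t]$ have total size at most $\ell^3$.
- **(R2)** $|V_{i,x}(s,u]-m_x\Lambda_i(s,u]|\le C(\sqrt{xhL}+xL)$ and $|A_{i,x}(s,u]-p_x\Lambda_i(s,u]|\le C(\sqrt{p_xhL}+L)$.
- **(R3)** $W_{i,x}(u)\le Cx\,(n_{i,x}(u)+L)$.
- **(R4)** $|Y_i(u)-Q_i(u)|\le C(\sqrt{Q_i(u)L}+L)$, and jobs that arrived by time $s$ contribute at most $C(Q(s)+L)$ to $Y(u)$.
- **(R5)** $U_x(u)\le CL(\bar U_x+x)$.

Lemma A.2 shows that $\mathbb P(\Omega(t,\ell))\ge1-C/\ell$ for a suitable $C$. The rest of this section is a deterministic argument on $\Omega(t,\ell)$.

### 5.2. Behavior of the shortest queues

The first lemma limits how fast a queue length can change.

**Lemma 5.1.** *For $s\le u$ in $\mathcal T$, with $h=u-s$, and real $\tau\in[s,u]$,*

$$Q_i(u)-C(h+L)\le Q_i(\tau)\le Q_i(u)+C\big(h+\sqrt{Q_i(u)L}+L\big).$$

*Proof.* The lower bound follows from (4.3). For integer $\tau$, (P1) gives $Y_i(\tau)\le Y_i(u)+h/y$. By (R4),

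$$Q_i(\tau)\le M+C\sqrt{Q_i(\tau)L},\qquad\text{where }M=Q_i(u)+C\big(h+\sqrt{Q_i(u)L}+L\big).$$

Solving this quadratic inequality gives $Q_i(\tau)\le M+C(\sqrt{ML}+L)$. Since $M\le C(Q_i(u)+h+L)$, the upper bound follows. For other $\tau$, use $Q_i(\tau)\le Q_i(\lfloor\tau\rfloor)+CL$. ∎

The next lemma is the only place where (2.1) is used. Servers that have had the shortest queues for some time have been overloaded, and so must hold many $x_0$-small jobs.

**Lemma 5.2.** *Let $u\in\mathcal T$ with $u\ge t-\ell$. Suppose that $0\le\nu\le\min_iN_{i,x_0}(u)/\mu_i$ and $\sqrt{\nu L}+L\le b\le\ell^{3/2}$. If $\min_iq_i(u)\le\nu+b$, then $\max_iq_i(u)\le\nu+Cb$.*

*Proof.* Suppose that $I$ is a nonempty proper set of servers and $q_i(u)\le\nu+Kb$ for all $i\in I$. We show that some $j\notin I$ has $q_j(u)\le\nu+K'b$, where $K'$ depends only on $K$ and the model. Applying this $k-1$ times proves the lemma.

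For $i\in I$ we have $n_{i,x_0}(u)\le Kb$ and $\sqrt{Q_i(u)L}\le(1+\sqrt K)b$. By (R3),

$$\sum_{i\in I}W_{i,x_0}(u)\le K_1b.\tag{5.1}$$

Let $h=\lceil K_2b\rceil$. Since $L\le b$, we can choose $K_2$ so large that, with $C$ as in (R2),

$$\delta h/2-kC\big(\sqrt{x_0hL}+x_0L\big)>K_1b.\tag{5.2}$$

As $\ell$ is large, $(u-h)^+\in\mathcal T$. By Lemma 5.1 there is a constant $K_3$ such that, throughout $[(u-h)^+,u]$,

$$q_i\le\nu+K_3b\quad(i\in I),\qquad q_j\ge q_j(u)-K_3b\quad(j\notin I).$$

Suppose that $q_j(u)>\nu+2K_3b$ for all $j\notin I$. Then the queues in $I$ are strictly the shortest throughout this interval. All queues are empty at time zero, so $u>h$. By (2.1),

$$m_{x_0}\sum_{i\in I}\Lambda_i(u-h,u]\ge(1-\delta/4)^2(\mu(I)+\delta)h\ge(\mu(I)+\delta/2)h.$$

The servers in $I$ perform at most $\mu(I)h$ work during the interval. By (P1) and (R2), their $x_0$-work at time $u$ is at least the left side of (5.2). This contradicts (5.1). ∎

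*Proof of (4.1).* The case $\sigma=0$ is trivial. Otherwise, some server has $Q_i(\sigma)\le E(\sigma-1,\sigma]\le CL$. Apply Lemma 5.2 with $\nu=0$ and $b$ a multiple of $L$. ∎

### 5.3. Balance of large jobs

Fix a slack time $\sigma\in[t-\ell,t]$. From here on, $s$ and $u$ are integers in $[\sigma,t]$. Put

$$Q^{\max}=\max_uQ(u),\qquad\Delta=\sqrt{Q^{\max}L}+L,\qquad\nu_x(s)=\min_j\frac{N_{j,x}(s)}{\mu_j}.$$

By (4.1) and (4.3), $Q^{\max}\le C\ell$. So any fixed multiple of $\Delta$ is at most $\ell^{3/2}$ for large $\ell$.

If $x\ge x_0$, every $x$-large job is $x_0$-large. Also $\nu_x(s)\le Q^{\max}$. Thus, for $x\ge x_0$ and fixed $K\ge1$, Lemma 5.2 gives

$$\min_jq_j(s)\le\nu_x(s)+K\Delta\quad\Longrightarrow\quad\max_jq_j(s)\le\nu_x(s)+CK\Delta.\tag{5.3}$$

We now prove the maximum principle.

**Lemma 5.3.** *For $x\in\mathcal X$ with $x\ge x_0$, and for all $i$ and $u$,*

$$N_{i,x}(u)/\mu_i\le\nu_x(u)+C\Delta.$$

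*Proof.* Define the shortage $D_i(u)=N_x(u)-N_{i,x}(u)/\mu_i$. Let $D^*$ be its maximum over all servers and all integer times in $[\sigma,t]$. Since $\sum_i\mu_iD_i(u)=0$, it suffices to prove that $D^*\le C\Delta$.

Let the maximum be attained at $(i,u)$. Let $s$ be the largest integer in $(\sigma,u]$ such that server $i$ is not $x$-busy on $[s-1,s]$, and take $s=\sigma$ if there is none. By (P4) or (4.1), followed by (R3),

$$n_{i,x}(s)\le CL,\qquad W_{i,x}(s)\le CxL.\tag{5.4}$$

We claim that

$$D^*\le D_i(s)+C\Delta.\tag{5.5}$$

We may assume that $h=u-s>0$, so that server $i$ is $x$-busy on $[s,u]$. By (P3), (5.4), (R2) and $m_x\le1$,

$$\mu_ih\le W_{i,x}(s)+V_{i,x}(s,u]\le\Lambda_i(s,u]+C\big(\sqrt{xhL}+xL\big).$$

Multiply by $p_x$ and use $xp_x\le1$. With $\eta=\sqrt{p_xhL}+L$, the second part of (R2) then yields

$$A_{i,x}(s,u]\ge\mu_ip_xh-C\eta,\qquad A_x(s,u]\le p_xh+C\eta.\tag{5.6}$$

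By (P3),

$$A_{i,x}(s,u]-1\le N_{i,x}(u)-N_{i,x}(s)\le Q^{\max}.$$

Combined with (5.6), this gives $p_xh\le C(Q^{\max}+L)$, and hence $\eta\le C\Delta$. Consequently

$$D_i(u)-D_i(s)\le A_x(s,u]-\frac{A_{i,x}(s,u]-1}{\mu_i}\le C\Delta,$$

which proves (5.5).

By (5.5) and the maximality of $D^*$,

$$\frac{N_{i,x}(s)}{\mu_i}-\nu_x(s)=\max_jD_j(s)-D_i(s)\le D^*-D_i(s)\le C\Delta.$$

Together with (5.4), this gives $q_i(s)\le\nu_x(s)+C\Delta$. So (5.3) applies at time $s$, and

$$D_i(s)\le Q(s)-\nu_x(s)\le\max_jq_j(s)-\nu_x(s)\le C\Delta.$$

Substituting into (5.5) completes the proof. ∎

### 5.4. Truncated workload and queue length bounds

The next step compares workloads over a busy period, as in [14, Section 5] and [10, Lemma 2]. Here Lemma 5.3 controls the state at the start of that period.

**Lemma 5.4.** *For all $x\in\mathcal X$ and all $u$, $W_x(u)\le U_x(u)+Cx\Delta$.*

*Proof.* First let $x\ge x_0$. Let $s$ be the largest integer in $(\sigma,u]$ such that some server $j$ is not $x$-busy on $[s-1,s]$, and take $s=\sigma$ if there is none.

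If $s>\sigma$, then (P4) and Lemma 5.3 give $q_j(s)\le\nu_x(s)+C\Delta$. By (5.3), every server $i$ then satisfies

$$n_{i,x}(s)\le\mu_i\big(q_i(s)-\nu_x(s)\big)\le C\Delta.$$

If $s=\sigma$, the bound $n_{i,x}(s)\le C\Delta$ follows from (4.1). In either case (R3) gives $W_x(s)\le Cx\Delta$.

If $s<u$, all servers are $x$-busy on $[s,u]$. Hence, by (P3),

$$W_x(u)=W_x(s)+V_x(s,u]-(u-s)\le Cx\Delta+U_x(u).$$

Now let $y\le x<x_0$. Lemma 2.1 gives $\bar U_{x_0}\le4x_0/\delta$. By the first case and (R5),

$$W_x(u)\le W_{x_0}(u)\le U_{x_0}(u)+C\Delta\le C\Delta.\qquad∎$$

*Proof of (4.2).* For each $x\in[y,2\ell^3]$, the grid has a point in $[x,(1+1/\ell)x]$. The quantities $W_x$, $U_x$ and $\bar U_x$ are nondecreasing in $x$. Therefore (R5) gives $H_\ell(u)\le CL(B+L)$, and Lemma 5.4 gives

$$\int_y^{\ell^3}\frac{W_x(u)}{x^2}\,dx\le(1+1/\ell)H_\ell(u)+CL\Delta.$$

Consider the integral over $(\ell^3,\infty)$. Jobs that arrived after $\sigma$ contribute at most one to it, by (R1). Older jobs contribute at most $CL$, by (R4) and (4.1).

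Since $B\le1/\varepsilon\le\ell$, we have $H_\ell(u)/\ell\le CL$. Using (R4) once more,

$$Q(u)\le H_\ell(u)+CL\Delta.\tag{5.7}$$

Maximizing over $u$ gives

$$Q^{\max}\le CL(B+L)+CL\sqrt{Q^{\max}L}.$$

Hence $Q^{\max}\le C(LB+L^3)$, and so $L\Delta\le C\Phi_\ell$. Finally, Lemma 5.1 gives $Q(\tau)\le Q(u)+C\Delta$ for $\tau\in[(u-1)^+,u]$. With (5.7), this proves (4.2). ∎

## Appendix: Single jobs, concentration and recurrence

**Stopping ages.** Fix $z$ and write $g(b)=\mathbb E[v\wedge b\mid z]$, which is strictly increasing on $[0,v_z]$. The function $f_x$ is lower semicontinuous, so its smallest and largest minimizers on $[a,v_z]$ exist.

Let $x<x'$ be numbers, and let $b$ and $b'$ be minimizers of $f_x$ and $f_{x'}$. If $b'<b$, adding the two minimality inequalities gives $\bar F_z(b')=\bar F_z(b)$. Then $g(b)\le g(b')$, which is impossible. So minimizers increase with $x$.

By lower semicontinuity, their left and right limits at $x$ are minimizers, and hence are the smallest and largest ones. Comparison with the endpoints of $[a,v_z]$ gives, for $\beta=\beta_x(a)$,

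$$g(\beta)-g(a)\le x\big(\bar F_z(a)-\bar F_z(\beta)\big),\qquad g(\beta)+x\bar F_z(\beta)\le\mathbb E[v\mid z].\tag{A.1}$$

These inequalities show that $\beta\to a$ as $x\downarrow0$ and $\beta\to v_z$ as $x\to\infty$.

*Proof of Lemma 2.1.* The first and last assertions follow from (A.1).

For the moments we use Khas'minskii's argument [12]. Suppose that $X\ge0$ satisfies $G(\tau):=\mathbb E(X-\tau)^+\le c\,\mathbb P(X>\tau)$ for all $\tau\ge0$. Then $G\le-cG'$ almost everywhere, so $G$ decays exponentially. For $j\ge2$,

$$\mathbb EX^j=j(j-1)\int_0^\infty\tau^{j-2}G(\tau)\,d\tau\le jc\,\mathbb EX^{j-1}.\tag{A.2}$$

By (2.2) and the first assertion at age $a+\tau$, this applies to $X=w_x(a)$ with $c=x$.

For WINE, consider

$$\psi(\zeta)=\min_{a\le b\le v_z}\frac{\zeta\,(g(b)-g(a))+\bar F_z(b)}{\bar F_z(a)},\qquad\zeta\ge0.$$

This function is concave and continuous, with $\psi(0)=0$. Right continuity of $\bar F_z$ gives $\psi(\infty)=1$. Its derivative is $\mathbb Ew_{1/\zeta}$ almost everywhere. Integrate and substitute $x=1/\zeta$. ∎

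For a job of age $a$, put $Z=\int_y^\infty w_x(a)x^{-2}dx$. By Lemma 2.1, its conditional mean is at most one, and equals one if the job has no $y$-work.

**Lemma A.1.** *Consider an admissible policy at a fixed time, with observed history $\mathcal F$. Let $J$ be an $\mathcal F$-measurable set of jobs present. For $\xi>0$, with probability at least $1-2e^{-\xi}$,*

$$\Big|\sum_{j\in J}\big(Z_j-\mathbb E[Z_j\mid\mathcal F]\big)\Big|\le2\sqrt{|J|\xi}+\xi.$$

*Proof.* Write $Z=\int_a^v\varphi(b)\,db$, where $\varphi(b)=\int_y^\infty1_{\{\beta_x(a)>b\}}x^{-2}dx$. Given $\mathcal F$, the event $\{Z>\tau\}$ has the form $\{v>b\}$. On it, (2.2) shows that $Z-\tau$ is at most the value of $Z$ at age $b$.

So (A.2) applies with $c=1$, and $\mathbb E[Z^j\mid\mathcal F]\le j!$. The $Z_j$ are conditionally independent, and Bernstein's inequality gives the claim. ∎

**Lemma A.2.** *For a suitable choice of the constants, $\mathbb P(\Omega(t,\ell))\ge1-C/\ell$.*

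*Proof.* Markov's inequality gives (R1) with probability at least $1-1/\ell$. There are at most $C\ell^6$ other requirements. It suffices to show that each fails with probability at most $Ce^{-\xi}$, where $\xi=7L$.

*Arrivals.* Let $\phi\ge0$ be a function of $(z,v,\omega)$ with $\mathbb E\phi^j\le\frac{j!}2c_1c_2^{j-2}$ for $j\ge2$. Let $\Sigma$ be its sum over the arrivals to server $i$ in $(s,u]$.

Routing is independent of the arriving triple. Hence, for $|\theta|<1/c_2$, the process $\exp\{\theta\Sigma-\Lambda_i(\mathbb Ee^{\theta\phi}-1)\}$ is a supermartingale in $u$. Since $\Lambda_i\le h$, Chernoff's bound gives

$$\mathbb P\big(|\Sigma-\Lambda_i\mathbb E\phi|>\sqrt{2c_1h\xi}+c_2\xi\big)\le2e^{-\xi}.\tag{A.3}$$

The same bound holds for all arrivals together, with $\lambda h$ in place of $\Lambda_i$. We obtain (4.3) and (R2) from the following choices:

| $\phi$ | $c_1$ | $c_2$ |
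|---|---|---|
| $1$ | $1$ | $1$ |
| $v1_{\{v\le\sqrt\ell\}}$ | $\sqrt\ell$ | $\sqrt\ell$ |
| $w_x(0)$ | $2x$ | $x$ |
| $1_{\{x\text{-large}\}}$ | $p_x$ | $1$ |

*Condition (R3).* Condition on the history at time $u$. For a job at server $i$, let $\chi=1_{\{v\le\beta_x(a)\}}$ and $\varpi=\mathbb E\chi$. By Lemma 2.1, $\mathbb Ee^{w_x/(4x)}\le1+\varpi/3$. Also $\mathbb Ee^{-\chi}\le1-\varpi/2$. The Cauchy–Schwarz inequality gives $\mathbb Ee^{w_x/(8x)-\chi/2}\le1$.

By (P2), the sum of $\chi$ over the jobs at server $i$ is at most $n_{i,x}(u)+1$. Independence and Markov's inequality now give

$$\mathbb P\big(W_{i,x}(u)>x(4n_{i,x}(u)+4+8\xi)\big)\le e^{-\xi}.\tag{A.4}$$

*Condition (R4).* By Lemma A.1, it is enough to show that at most $C\xi$ jobs at server $i$ have positive $y$-work at time $u$. Let $s\le u$ be the largest integer such that $s=0$ or the server is not $y$-busy on $[s-1,s]$. By (P2) and (P4), there are at most $1+E(s-1,u]$ such jobs.

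If $s=u-h$ with $h\ge1$, then

$$\mu_*h\le W_{i,y}(u-h)+V_y(u-h,u],\qquad n_{i,y}(u-h)\le E(u-h-1,u-h].$$

Recall that $m_y\le\mu_*/4$. Applying (A.3) and (A.4) with a small multiple of $h$ in place of $\xi$ shows that this event has probability at most $Ce^{-h/C}$. Summing over $h$ gives $u-s\le C\xi$ outside an event of probability $Ce^{-\xi}$. One more use of (A.3) bounds the number of arrivals.

*Condition (R5).* Put $\theta=\min\{1/(2x),1/(2\bar U_x)\}$. By Lemma 2.1,

$$\lambda\big(\mathbb Ee^{\theta w_x(0)}-1\big)\le\lambda\theta m_x+\lambda\theta^2\,\mathbb E[w_x(0)^2]\le\theta.$$

Time reversal and the exponential maximal inequality give $\mathbb P(U_x(u)>\xi/\theta)\le e^{-\xi}$. ∎

Stability of JSQ under general service disciplines is due to Bramson [3]. For rules satisfying (2.1), we deduce it from (4.4).

**Lemma A.3.** *If the time averages of $\mathbb EQ$ are bounded, then the mean time between successive entrances to the empty state is finite.*

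*Proof.* Choose an integer $K$ such that the lower limit of the time averages of $\mathbb P(Q\le K)$ is at least $1/2$. We choose numbers $0=\zeta_0<1\le\zeta_1<\dots<\zeta_{K+1}$ recursively.

Let $\Gamma_j(\tau)$ be the event that, at time $\tau$, we have $Q\le K$, no remaining size lies in $(\zeta_j,\zeta_{j+1}]$, and some remaining size exceeds $\zeta_{j+1}$. Put $h_j=1+K\zeta_j/\mu_*$.

Given $\Gamma_j(\tau)$, with probability at least $e^{-h_j}$ nothing arrives in $(\tau,\tau+h_j]$. In that case, jobs of size greater than $\zeta_{j+1}$ receive at least $\mu_*$ service during this interval. The upper limit of the time averages of $\mathbb P(\Gamma_j)$ is therefore at most

$$e^{h_j}h_j\,\mathbb E[v1_{\{v>\zeta_{j+1}\}}]/\mu_*.$$

Choose $\zeta_{j+1}$ so that this is at most $1/(4K+4)$.

If $Q\le K$ and some remaining size exceeds $\zeta_{K+1}$, then one of $\Gamma_0,\dots,\Gamma_K$ occurs, by the pigeonhole principle. So the total work is at most $K\zeta_{K+1}$ for a long-run expected fraction of time at least $1/4$. From such a state, the system is empty $K\zeta_{K+1}/\mu_*$ time units later with probability bounded away from zero.

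Thus the system is empty for a positive long-run fraction of time. It regenerates whenever it empties, and each empty period has mean $1/\lambda$. The renewal reward theorem gives the claim. ∎
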